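# The tree of alleles at all scales in branching processes with rare neutral mutations

Claude

*Autonomous unpublished manuscript*

**Summary.** Bertoin showed that the tree of alleles of a critical Galton–Watson process with finite variance, about $n$ ancestors and mutation rate of order $1/n$ converges, in the sense of finite-dimensional distributions, to a tree-indexed continuous state branching process. We prove that the same limit approximates the entire tree. Under a $\xi^2\log\xi$ moment condition, the two trees can be coupled so that the relative error tends to zero uniformly over all alleles of diverging size, at all levels. The power of the logarithm cannot be lowered. With finite variance alone, the height of the tree equals $\lfloor\log_2(\log n/W)\rfloor$ with high probability, where $W$ is an explicit functional of the limit. We also characterize convergence in $\ell^1$ for arbitrary sequences of critical or subcritical reproduction laws.

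**Key words.** Branching process, neutral mutations, tree of alleles, Jiřina process, coupling.

**A.M.S. Classification.** 60J80, 60F05, 60J05.

## 1 Introduction

A scaling limit usually describes a random structure at a single scale. Poisson measures can do more. The ranked atoms of a Poisson measure on $(0,\infty)$ are the images of the arrival times of a standard Poisson process under the inverse tail of the intensity. Two such measures built from the same arrival times therefore agree approximately at every scale where their tails do. We apply this idea along the branches of a tree arising in population genetics.

Consider a Galton–Watson population in which each child independently receives, with probability $p$, an allele never seen before. The *tree of alleles* records which allele arose from which, and the number $\mathcal A_u$ of individuals that ever carry the allele $u$. Take a fixed critical reproduction law with finite variance, a number of ancestors proportional to $n$, and $p\sim c/n$. Bertoin [3, Theorem 1] proved that $n^{-2}\mathcal A$ converges in finite-dimensional distributions to a tree-indexed continuous state branching process (CSBP) $\mathcal Z$ with inverse Gaussian reproduction measure.

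This theorem has been extended in several directions. Chen [9] found Gaussian fluctuations for the difference between rescaled family sizes and numbers of mutants. Blancas and Rivero [7] studied regularly varying reproduction laws and conditioning on non-extinction. Blancas, Fittipaldi and Hernández-Torres [6] treated a multitype model with finite variance, and Blancas and Fittipaldi [5] treated its level totals in the stable case. Bertoin [4] obtained the limit of the allelic partition, without its genealogy, for general triangular arrays, even with dependent mutations.

The limit theorems for trees in these works are finite-dimensional. They see a bounded number of alleles, all of macroscopic size. Yet the tree has of order $n$ vertices, their sizes range from $1$ to $n^2$, and its height diverges. We prove three results about the whole tree.

Theorem 1 gives a necessary and sufficient condition for convergence in $\ell^1$, that is, with errors summed over all alleles. The reproduction law may depend on $n$ and have infinite variance. This contains the theorem of [3].

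Theorem 2 determines the height of the tree, which is the largest number of mutations along a lineage. In the setting of [3] it equals $\lfloor\log_2(\log n/W)\rfloor$ with high probability, where $W$ is a function of $\mathcal Z$ with an explicit law. There is also a stable version. The formula resembles Bramson's [8] for the minimal displacement of a branching random walk, where doubly exponential growth takes the place of the doubly exponential decay found here.

Theorem 3 is our main result. If the number of children $\xi$ satisfies $\mathbb E(\xi^2\log^+\xi)<\infty$, there is a coupling in which, after siblings are reordered, for every $\varepsilon>0$,
$$|\mathcal A_u-n^2\mathcal Z_u|\le\varepsilon n^2\mathcal Z_u+O_{\mathbb P}(1)\qquad\text{simultaneously for all }u .$$
The additive error is a bounded number of individuals. The logarithmic moment appears because relative errors double from one level to the next, and there are about $\log_2\log n$ levels. We show that no smaller power of the logarithm suffices.

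Section 2 studies a single allele. Section 3 describes the limit tree and the variable $W$. The three theorems are stated and proved in Section 4.

## 2 Galton–Watson processes and their alleles

### 2.1 Definitions and branching property

Let $\xi$ have law $\mu$ on $\mathbb Z_+$, with $\mathbb E\xi\le1$ and $\mu_0>0$. The population starts from $a$ ancestors with a common allele. Each child is a mutant with probability $p\in(0,1)$, independently of everything else.

We index alleles by $\mathbb U=\bigcup_{k\ge0}\mathbb N^k$, and write $|u|$ for the level of $u$. The root $\varnothing$ is the ancestral allele. The allele $u$ is carried by $\mathcal A_u$ individuals, who have $d_u$ mutant children in total. The alleles of these mutants are labelled $u1,\dots,ud_u$ by decreasing size, with ties broken at random. For unused labels, $\mathcal A_u=d_u=0$. Set
$$M_0=a,\qquad M_{k+1}=\sum_{|u|=k}d_u,\qquad H=\max\{k:M_k>0\}.$$
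Thus $H$ is the height of the tree of alleles.

Let $(T,M)$ have the law of $(\mathcal A_\varnothing,d_\varnothing)$ when $a=1$. We use the branching property in the form of [3, Lemmas 1 and 2]. The pair $(\mathcal A_\varnothing,d_\varnothing)$ is a sum of $a$ independent copies of $(T,M)$. Given the levels up to $k$, the families $((\mathcal A_{uj},d_{uj}):j\le d_u)$ with $|u|=k$ are independent, and each consists of $d_u$ independent copies of $(T,M)$ ranked by their first coordinate. In particular, $(M_k)$ is a Galton–Watson process with offspring variable $M$.

### 2.2 An equation for the reproduction law

Let $f$ be the generating function of $\xi$. For $0\le s\le1$, put
$$\Psi(s)=f(1-s)-1+s,\qquad \Phi(s)=1-\mathbb E\big((1-s)^M\big).$$
The function $\Psi$ is convex and nondecreasing, and $0\le\Psi(s)\le\mu_0s$. Moreover $\Psi(s)/s^2$ is nonincreasing, because
$$\Psi(s)=(1-\mathbb E\xi)s+s^2\int_0^1(1-y)f''(1-ys)\,dy .$$
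The next lemma rewrites [3, Proposition 1(i)].

**Lemma 1.** *For $\theta\ge0$ and $s\in[0,1]$, let $w=1-\mathbb E(e^{-\theta T}(1-s)^M)$ and $\bar w=(1-p)w+ps$. Then*
$$pw+\Psi(\bar w)=ps+(e^\theta-1)(1-w).\tag{1}$$

**Proof.** A clone child of the ancestor contributes a factor $1-w$, and a mutant child a factor $1-s$. Hence $1-w=e^{-\theta}f(1-\bar w)$, which is (1). $\square$

### 2.3 Estimates from a random walk

In this subsection $\mu$ is fixed and critical, with variance $\sigma^2\in(0,\infty)$, and $p\le1/2$. Constants $c,C$ may depend on $\mu$ but not on $p$.

Take $a=1$. The *block* is the tree formed by the carriers of the ancestral allele and their mutant children, without recording which leaves are mutants. Its root has offspring law $\mu$. Its other vertices have offspring law
$$\tilde\mu=p\delta_0+(1-p)\mu,$$
a description familiar from pruning at nodes [1]. Let $N=T+M$ be its size, let $L$ be its number of non-root leaves, and put $\Lambda=L/\tilde\mu_0$. Then $\mathbb EN=1+1/p$ and $\Lambda\le N/\mu_0$. Given the block, $M$ is binomial with parameters $(L,p/\tilde\mu_0)$, and so has mean $p\Lambda$.

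Replacing the block by a single vertex with probability $p$ gives a Galton–Watson tree with law $\tilde\mu$. Let $S$ be the random walk started at $0$ with step law $(\tilde\mu_{j+1})_{j\ge-1}$. By the Otter–Dwass formula [13, Chapter 6], a forest of $a$ such trees has size $t$ with probability $(a/t)\mathbb P(S_t=-a)$. In this coding, leaves correspond to steps equal to $-1$. In particular,
$$\mathbb P(N=t)=\frac{\mathbb P(S_t=-1)}{(1-p)t},\qquad t\ge2.\tag{2}$$

Let $h$ be the greatest common divisor of the support of $\mu$. Define
$$F(t)=\mathbb P(N>t),\qquad \rho(t)=\frac{e^{-p^2t/2\sigma^2}}{\sqrt{2\pi\sigma^2t^3}},\qquad R(t)=\int_t^\infty\rho(y)\,dy,$$
$$\eta(t)=t^{-1/4}+\mathbb E(\xi^2;\xi>t^{1/4}).$$
The function $\eta$ decreases to $0$. A change of variables shows that $\sqrt t\,R(t)$ is decreasing, so
$$|\log t-\log t'|\le2\,|\log R(t)-\log R(t')|,\qquad t,t'>0.\tag{3}$$

**Lemma 2.** (i) *For integers $t\ge1$ and $m\in-t+h\mathbb Z$,*
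$$\Big|\mathbb P(S_t=m)-\frac{h}{\sqrt{2\pi\sigma^2t}}e^{-(m+pt)^2/2\sigma^2t}\Big|\le C\,\frac{\eta(t)+p}{\sqrt t}.$$

(ii) *We have $F(t)\le C/\sqrt t$. For every $B$ there is $C_B$ such that, for integers $2\le t\le Bp^{-2}$,*
$$|F(t)/R(t)-1|+|F(t-1)/R(t)-1|\le C_B\,\eta(t).$$

(iii) *We have $\mathbb E(N;|\Lambda-N|>N^{3/4})\le C$.*

**Proof.** (i) We follow the Fourier proof of the local limit theorem, keeping track of $p$. Let $\chi$ be the characteristic function of the centred step $S_1+p$, whose variance is $\sigma^2+O(p)$. For $|\theta|\le\pi/h$,
$$|\chi(\theta)|\le p+(1-p)|\mathbb Ee^{i\theta\xi}|\le e^{-c\theta^2}.$$
On the same interval, Taylor's formula gives
$$|\chi(\theta)-e^{-\sigma^2\theta^2/2}|\le C\theta^2(g(\theta)+p),\qquad g(\theta)=\mathbb E\big((1+\xi)^2\min\{1,|\theta|(1+\xi)\}\big).$$
Also $g(\theta)\le(1+|\theta|\sqrt t)\,g(t^{-1/2})$, and splitting at $\xi=t^{1/4}$ gives $g(t^{-1/2})\le C\eta(t)$. Therefore
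$$|\chi(\theta)^t-e^{-t\sigma^2\theta^2/2}|\le C(\eta(t)+p)\,t\theta^2(1+|\theta|\sqrt t)e^{-ct\theta^2}.$$
Insert this bound in
$$\mathbb P(S_t=m)=\frac h{2\pi}\int_{-\pi/h}^{\pi/h}\chi(\theta)^te^{-i\theta(m+pt)}\,d\theta .$$
The Gaussian integral outside $[-\pi/h,\pi/h]$ is exponentially small in $t$, so (i) follows.

(ii) The variable $N$ takes values in $1+h\mathbb Z$. For such $t\ge2$, (2), (i) and the Lipschitz continuity of $e^{-y^2}$ give
$$|\mathbb P(N=t)-h\rho(t)|\le C(\eta(t)+p)t^{-3/2}.$$
Since $\rho$ and $\eta$ decrease, summation shows that $F(t)$ and $F(t-1)$ are within $C(\eta(t)+p)/\sqrt t$ of $R(t)$. We always have $R(t)\le C/\sqrt t$. For $t\le Bp^{-2}$ we also have $R(t)\ge c_B/\sqrt t$ and $p\le\sqrt B\,\eta(t)$. This proves (ii).

(iii) The number of steps equal to $-1$ among the first $t$ steps is binomial $(t,\tilde\mu_0)$. For $t\ge2$, Hoeffding's inequality gives
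$$\mathbb P(N=t,|\Lambda-t|>t^{3/4})\le4e^{-2\mu_0^2\sqrt t}.$$
Multiply by $t$ and sum. $\square$

## 3 Background on the limit tree

Let $\psi$ be an increasing bijection of $[0,\infty)$. Suppose that the inverse $\kappa$ of $z\mapsto z+\psi(z)$ has the form
$$\kappa(q)=\int_{(0,\infty)}(1-e^{-qy})\,\nu(dy).\tag{4}$$
For $x>0$, the *$(\psi,x)$-tree* $(Z_u)_{u\in\mathbb U}$ is the following tree-indexed CSBP, in the sense of [3]. The root satisfies $\mathbb Ee^{-qZ_\varnothing}=e^{-x\kappa(q)}$. Given the levels up to $k$, the sequences $(Z_{uj})_{j\ge1}$ with $|u|=k$ are the ranked atoms of independent Poisson measures with intensities $Z_u\nu$.

Put $Y_0=x$ and $Y_{k+1}=\sum_{|u|=k}Z_u$. This is a Markov chain with $\mathbb E(e^{-qY_{k+1}}\mid Y_k)=e^{-Y_k\kappa(q)}$. Hence $\mathbb Ee^{-q(Y_1+\dots+Y_k)}=e^{-x\theta_k}$, where $\theta_0=0$ and $\theta_{k+1}=\kappa(q+\theta_k)$. The sequence $\theta_k$ increases to the fixed point $\psi^{-1}(q)$, so
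$$\mathbb E\exp\Big(-q\sum_{k\ge1}Y_k\Big)=e^{-x\psi^{-1}(q)}.\tag{5}$$
In particular $Z\in\ell^1(\mathbb U)$ almost surely.

The functions $\psi(z)=z^\alpha$ with $1<\alpha\le2$ satisfy (4); this is classical and also follows from Theorem 1. For $\alpha=2$ we get the inverse Gaussian laws
$$\nu(dy)=\frac{e^{-y/4}}{\sqrt{4\pi y^3}}\,dy,\qquad \mathbb P(Z_\varnothing\in dy)=\frac{x\,e^{-(y-x)^2/4y}}{\sqrt{4\pi y^3}}\,dy.\tag{6}$$

For $\psi(z)=z^\alpha$, put $\varphi(z)=z+z^\alpha$ and
$$G(z)=\lim_{k\to\infty}\alpha^{-k}\log\varphi^{\circ k}(z)\quad(z>0),\qquad G(0)=0 .$$
When $\alpha=2$, this is the Green function of the polynomial $z+z^2$ from complex dynamics. The long-time behaviour of Jiřina processes is a classical subject, see [14]. The proof below uses exponential martingales of the kind used by Grey [11] for branching processes with infinite mean.

**Lemma 3.** *The function $G$ is an increasing homeomorphism of $[0,\infty)$. It satisfies $G\circ\kappa=G/\alpha$, and $G(z)-\log z\to0$ as $z\to\infty$. The limit*
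$$W=\lim_{k\to\infty}\alpha^{-k}\log(1/Y_k)$$
*exists in $(0,\infty)$ almost surely. For every $\lambda>0$,*
$$\mathbb P(W>\lambda)=e^{-xG^{-1}(\lambda)}\qquad\text{and}\qquad\exp\big(-G^{-1}(\alpha^k\lambda)Y_k\big)\to\mathbf 1_{\{W>\lambda\}}\quad\text{a.s.}$$

**Proof.** Telescoping gives
$$G(z)=\log z+\sum_{k\ge0}\alpha^{-k-1}\log\big(1+\varphi^{\circ k}(z)^{1-\alpha}\big).$$
So $G$ exists and is continuous on $(0,\infty)$, and $G(z)-\log z\to0$. Clearly $G\circ\varphi=\alpha G$. Since $\varphi^{\circ k}(z)\to\infty$, it follows that $G(z)>0$. For $z<z'$ we have $\varphi^{\circ k}(z')/\varphi^{\circ k}(z)\ge z'/z$, and hence $\alpha^k(G(z')-G(z))\ge\log(z'/z)+o(1)$. Thus $G$ is strictly increasing. Finally $G(\kappa^{\circ k}(1))\to0$, so $G(0+)=0$.

Let $q_k(\lambda)=G^{-1}(\alpha^k\lambda)=\exp(\alpha^k\lambda+o(1))$. Since $\kappa(q_{k+1})=q_k$, the process $e^{-q_k(\lambda)Y_k}$ is a bounded martingale. Hence $q_k(\lambda)Y_k$ converges in $[0,\infty]$, almost surely for all rational $\lambda>0$. Let $W$ be the supremum of the rationals for which the limit is finite, with $\sup\emptyset=0$.

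If $\lambda<\lambda'$, then $q_k(\lambda')/q_k(\lambda)\to\infty$. So $q_k(\lambda)Y_k$ tends to $0$ for $\lambda<W$ and to $\infty$ for $\lambda>W$. This identifies $W$ with the stated limit. Taking expectations gives
$$\mathbb P(W>\lambda)\le e^{-xG^{-1}(\lambda)}\le\mathbb P(W\ge\lambda),$$
and the remaining claims follow because $G^{-1}$ is a homeomorphism. $\square$

## 4 Asymptotics of the whole tree

### 4.1 Framework and main results

The parameters now depend on an index $n\to\infty$, which we usually omit. We assume throughout that
$$p\to0,\qquad b\to\infty,\qquad r=b/p,\qquad a/b\to x\in(0,\infty).$$
Here $b$ is the scale for numbers of mutants and $r$ is the scale for sizes. We write $V_n=O_{\mathbb P}(c_n)$ if $V_n/c_n$ is tight, and "whp" for "with probability tending to one".

In the first theorem, $\mu$ may depend on $n$. Put $\psi_n(z)=r\Psi(z/b)$ for $0\le z\le b$.

**Theorem 1.** *The following are equivalent.*

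(a) *The functions $\psi_n$ converge pointwise on $[0,\infty)$ to a finite function $\psi$ such that $\psi(z)/z\to\infty$ as $z\to\infty$.*

(b) *The tree $\mathcal A/r$ converges in law in $\ell^1(\mathbb U)$ to a limit whose root coordinate is not almost surely zero.*

*In that case the $(\psi,x)$-tree $Z$ is well defined, and $(\mathcal A/r,d/b)\Rightarrow(Z,Z)$ in $\ell^1(\mathbb U)\times\ell^1(\mathbb U)$.*

If $\mu$ is fixed and $\Psi$ is regularly varying at $0$ with index $\alpha\in(1,2]$, then (a) holds with $\psi(z)=z^\alpha$ whenever $b\Psi(1/b)\sim p$. In the setting of [3], where $p\sim c/n$ and $a\sim x'n$, take $b=\sigma^2/2p$. Then $x=2cx'/\sigma^2$, and the limit in [3] is $\mathcal Z=(\sigma^2/2c^2)Z$.

The finite-dimensional part of Theorem 1 could also be obtained by combining [4, Corollary 1] with the induction in [3]. The topology and the converse are the new points.

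**Theorem 2.** *Let $\mu$ be fixed and critical, with $\Psi(s)\sim\gamma s^\alpha$ as $s\to0$, where $\gamma>0$ and $1<\alpha\le2$. Take $b=(\gamma/p)^{1/(\alpha-1)}$. On any probability space on which the joint convergence of Theorem 1 holds in probability,*
$$\mathbb P\Big(H=\Big\lfloor\log_\alpha\frac{\log b}{W}\Big\rfloor\Big)\longrightarrow1 .$$
*In particular,*
$$\sup_{k\ge1}\Big|\mathbb P(H<k)-\exp\big(-xG^{-1}(\alpha^{-k}\log b)\big)\Big|\longrightarrow0 .$$

Such spaces exist by Skorokhod's representation theorem. Every critical law with variance $\sigma^2\in(0,\infty)$ is covered, with $\alpha=2$ and $\gamma=\sigma^2/2$.

A *relabelling* of $\mathcal A$ is a process $\mathcal A'=\mathcal A\circ\phi$, where $\phi$ is a possibly random bijection of $\mathbb U$ that fixes the root and preserves the parent relation. It changes only the order of siblings. Given a coupling of $Z$ with a relabelling $\mathcal A'$, and $\ell\le\infty$, set
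$$\Delta_\ell(\varepsilon)=\sup_{|u|\le\ell}\big(|\mathcal A'_u-rZ_u|-\varepsilon rZ_u\big)^+ .$$

**Theorem 3.** *Let $\mu$ be fixed and critical, with variance $\sigma^2\in(0,\infty)$. Take $b=\sigma^2/2p$, and let $Z$ be the $(z^2,x)$-tree. There are couplings of $Z$ with relabellings of $\mathcal A$ for which (i) and (ii) hold for every $\varepsilon>0$.*

(i) *We have $\Delta_\ell(\varepsilon)=O_{\mathbb P}(1)$ for every fixed finite $\ell$, and more generally whenever $\ell=\ell_n$ satisfies $2^{\ell}\eta(b^{1/4})\to0$.*

(ii) *If $\mathbb E(\xi^2;\xi>y)=o(1/\log y)$, and in particular if $\mathbb E(\xi^2\log^+\xi)<\infty$, then*
$$\Delta_\infty(\varepsilon)=O_{\mathbb P}(1).$$

(iii) *For every $\beta\in(0,1)$ there is a critical law with $\mathbb E(\xi^2(\log^+\xi)^\beta)<\infty$ such that, for $p=1/n$, no choice of couplings and relabellings gives $\Delta_\infty(1/4)=O_{\mathbb P}(1)$.*

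Thus under (ii), for any $\omega_n\to\infty$, however slowly,
$$\sup\Big\{\Big|\frac{\mathcal A'_u}{rZ_u}-1\Big|:\ u\in\mathbb U,\ \max(\mathcal A'_u,rZ_u)\ge\omega_n\Big\}\longrightarrow0\quad\text{in probability}.$$
The bound $O_{\mathbb P}(1)$ cannot be improved to $o_{\mathbb P}(1)$. Indeed $\mathcal A'$ is integer-valued, while whp some $rZ_j$ lies in $[0.4,0.6]$.

**Remarks.** 1. For $\alpha<2$ our cumulant solves $\kappa+\kappa^\alpha=q$, an equation that also appears in [5]. It differs from the exponent $q^{1/\alpha}$ of the measure displayed in the arXiv version of [7]. That measure has infinite mean, whereas $\mathbb EM\le1$.

2. The last section of [5] asks for the stable limit of the tree of alleles in the mother-dependent model with mutation matrix $P$. For ancestors of one type, that model is obtained by colouring our tree with an independent Markov chain indexed by $\mathbb U$. Theorem 1 and Poisson thinning therefore give the limit of the coloured tree. The children of type $j$ of a vertex $u$ of type $i$ form a Poisson measure with intensity $P_{ij}Z_u\nu$. Ancestors of different types give independent trees.

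### 4.2 Proofs

**Proof of Theorem 1.** Assume (a). The convergence $\psi_n\to\psi$ is locally uniform, and $\psi$ is convex. As $\psi(z)/z^2$ is nonincreasing, $\psi$ has no zero in $(0,\infty)$, so it is an increasing bijection. Let $\kappa$ be the inverse of $z+\psi(z)$. Multiplying (1) by $r$ gives
$$bw+\psi_n(b\bar w)=bs+r(e^\theta-1)(1-w).\tag{7}$$
Suppose that $r\theta\to q$ and $bs\to q'$. Then $bw$ is bounded, $b\bar w-bw\to0$, and every limit point $z$ of $bw$ solves $z+\psi(z)=q+q'$. Hence
$$b\,\mathbb E\big(1-e^{-\theta T}(1-s)^M\big)\longrightarrow\kappa(q+q').\tag{8}$$
So $\kappa$ is a limit of Bernstein functions, with $\kappa(0+)=0$ and $\kappa(q)/q\to0$ at infinity. It therefore has the form (4).

By (8), the sum of $m_n\sim yb$ independent copies of $(T/r,M/b)$ converges in law to $(\tau,\tau)$, where $\mathbb Ee^{-q\tau}=e^{-y\kappa(q)}$. By the criterion for i.i.d. arrays [12, Corollary 15.16], $m_n$ times the law of $(T/r,M/b)$ converges, away from the origin, to the image of $y\nu$ on the diagonal. The ranked copies thus converge to the ranked atoms of a Poisson measure with this intensity. Induction on the levels, as in [3], gives $(\mathcal A/r,d/b)\Rightarrow(Z,Z)$ in finite-dimensional distributions.

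Next we consider the $\ell^1$ norms. Let $1-w$ now denote the Laplace transform at $q/r$ of the total progeny of one ancestor. Then $1-w=e^{-q/r}f(1-w)$, that is,
$$\psi_n(bw)=r(e^{q/r}-1)(1-w).$$
So $bw\to\psi^{-1}(q)$, and (5) shows that $\|\mathcal A\|_1/r\Rightarrow\|Z\|_1$. Given the genealogical forest, $\|d\|_1$ is binomial $(\|\mathcal A\|_1-a,p)$. Hence also $\|d\|_1/b\Rightarrow\|Z\|_1$.

Take a subsequence along which the coordinates and the two norms converge jointly, and realize this convergence almost surely. By Fatou's lemma, each limiting norm is at least $\|Z\|_1$. It has the same law as $\|Z\|_1$, so the two are equal. Scheffé's lemma gives convergence in $\ell^1\times\ell^1$, and (b) follows.

Conversely, assume (b). The convergence of $\mathcal A_\varnothing/r$ implies that $b\,\mathbb E(1-e^{-qT/r})$ tends to a nonzero Bernstein function $\kappa$ with $\kappa(0+)=0$. By (7) with $s=0$, the sequence $\psi_n(z_0)$ is bounded for some $z_0>0$. Since $\psi_n(z)/z^2$ is nonincreasing, the convex functions $\psi_n$ are locally uniformly bounded. By (7), any subsequential limit $\psi$ satisfies $\kappa(q)+\psi(\kappa(q))=q$. This forces $\kappa$ to be unbounded and determines $\psi$. So $\psi_n\to\psi$, and (8) holds as before.

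Suppose that $\psi(z)/z$ does not tend to infinity. By convexity it is bounded, so $\kappa$ has a drift $\delta>0$. By (8), $M_1\ge\delta xb/2$ whp. Fix $j$. Among the first-level alleles, before ranking, take $2j$ disjoint groups of $\lfloor\delta xb/4j\rfloor$ alleles each. By (8) again, whp each group has total size at least $\delta^2xr/8j$. At least $j$ groups contain none of the $j$ largest alleles. Hence, for every $j$,
$$\sum_{i>j}\mathcal A_i/r\ge\delta^2x/8\quad\text{whp}.$$
This contradicts tightness in $\ell^1$. $\square$

**Proof of Theorem 2.** Put $\kappa_n(z)=b\Phi(z/b)$ for $0\le z\le b$. By (8), $\kappa_n\to\kappa$ locally uniformly. We first need a bound valid on the whole interval $[0,b]$.

With $\theta=0$ and $s=z/b$, equation (7) reads
$$z=\kappa_n(z)+\psi_n(y),\qquad y=b\bar w=(1-p)\kappa_n(z)+pz.\tag{9}$$
Equation (1) also gives $\bar w-w=\Psi(\bar w)\in[0,\mu_0\bar w]$, and $\mu_0<1$. So $y\asymp\kappa_n(z)$. Moreover $\psi_n(y)\asymp y^\alpha$ on $(0,b]$. Hence $z\asymp\varphi(\kappa_n(z))$, uniformly in $n$ and $z$, and $\log^+z-\alpha\log^+\kappa_n(z)$ is uniformly bounded. Iterating and summing a geometric series, we get
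$$\big|\log^+\kappa_n^{\circ j}(z)-\alpha^{-j}\log^+z\big|\le C\qquad(j\ge0,\ 0<z\le b).\tag{10}$$

Let $z_k=\kappa_n^{\circ k}(b)$. Then $z_k/b$ is the probability that $M_k>0$ when $a=1$. Suppose that, along a subsequence, $k=k_n$ satisfies $\alpha^{-k}\log b\to\lambda\in(0,\infty)$.

Fix $j$. Since $G-\log^+$ is bounded, (10) gives $\limsup_n|G(z_{k-j})-\alpha^j\lambda|\le C$, with $C$ independent of $j$. In particular $z_{k-j}$ is bounded, so $z_k=\kappa^{\circ j}(z_{k-j})+o(1)$. Therefore $\limsup_n|G(z_k)-\lambda|\le C\alpha^{-j}$. As $j$ is arbitrary, $z_k\to G^{-1}(\lambda)$. The same argument gives $z_{k-j}\to G^{-1}(\alpha^j\lambda)$ for every $j$.

On the given probability space, $M_j/b\to Y_j$ in probability. Thus
$$D_{n,j}:=\mathbb P(H<k\mid M_j)=(1-z_{k-j}/b)^{M_j}\longrightarrow D_j:=\exp\big(-G^{-1}(\alpha^j\lambda)Y_j\big)$$
in $L^1$. Since $\mathbb E|\mathbf 1_{\{H<k\}}-D_{n,j}|=2\mathbb E(D_{n,j}(1-D_{n,j}))$, we obtain
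$$\limsup_n\mathbb E\big|\mathbf 1_{\{H<k\}}-\mathbf 1_{\{W>\lambda\}}\big|\le2\mathbb E\big(D_j(1-D_j)\big)+\mathbb E\big|D_j-\mathbf 1_{\{W>\lambda\}}\big|.$$
By Lemma 3, the right side tends to $0$ as $j\to\infty$. As $W$ has no atoms, the events $\{H<k\}$ and $\{W>\alpha^{-k}\log b\}$ coincide whp.

Every subsequence has a further subsequence along which the fractional part of $\log_\alpha\log b$ converges. Along it, the preceding conclusion applies to $k=\lfloor\log_\alpha\log b\rfloor+i$ for each $i\in\mathbb Z$. Since $0<W<\infty$, the first assertion follows. The second follows from the law of $W$. $\square$

**Proof of Theorem 3 (i) and (ii).** We build both trees from the same Poisson processes. We follow the relative error until a small or atypical block is met, and then show that all the descendants of such blocks have bounded total size. In case (ii), set $\ell=\infty$. Note that $pb=\sigma^2/2$ and $\sqrt r\asymp b$.

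*Step 1: Poisson numbers of mutants.* Attach to each allele $u$ the triple $(N_u,\Lambda_u,d_u)$ of its block. For the root, sum over the $a$ ancestral blocks. Then $\mathcal A_u=N_u-d_u$. List the non-root alleles breadth first, with siblings in random order. Their triples are the initial terms of an i.i.d. sequence of copies of $(N,\Lambda,M)$, independent of the root. By Theorem 1, only $O_{\mathbb P}(b)$ terms are used.

By Lemma 2(ii),
$$\mathbb E\min(1,p\Lambda)\le C\sqrt p.\tag{11}$$
The total variation distance between the binomial $(L,q)$ law and the Poisson law with mean $Lq$ is at most $q\min(1,Lq)$, see [2]. Using optimal couplings, replace the third coordinate of each triple by a Poisson variable with mean $p\Lambda$. For fixed $B$, the probability of changing the root or one of the first $Bb$ terms is $O(p+bp^{3/2})$, which tends to $0$. So the modified tree equals the original one whp, and it suffices to treat the modified tree.

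Call its vertex set $\mathcal T$, and let $(N,\Lambda,d)$ be a generic modified triple. For nonnegative functions $g=g_n$, Markov's inequality applied to the first $Bb$ terms gives
$$\sum_{u\in\mathcal T\setminus\{\varnothing\}}g(N_u,\Lambda_u,d_u)=O_{\mathbb P}\big(b\,\mathbb Eg(N,\Lambda,d)\big).\tag{12}$$
The following two properties hold whp.

- **(P1)** Every $u\in\mathcal T$ satisfies $d_u\le3+\sqrt p\,N_u$.
- **(P2)** No non-root vertex with $N_u\le b^{1/4}$ has a grandchild in $\mathcal T$.

For (P1), put $m=3+\sqrt pN_u$. The Poisson tail bound gives a conditional failure probability of at most $(ep\Lambda_u/m)^m\le Cp^{3/2}$ for small $p$. This covers the root, and (12) covers the other vertices.

For (P2), consider the first $Bb$ non-root vertices. Those with $N_u\le b^{1/4}$ have on average at most $CBb^{1/4}$ children in total. By (11), each of these children has a child with conditional probability at most $C\sqrt p$. Finally, $b^{1/4}\sqrt p\to0$.

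*Step 2: the root.* Replace each ancestral block by a single vertex with probability $p$. This gives a $\tilde\mu$-forest, with $N'$ vertices and $L'$ leaves, and
$$\mathbb E|N_\varnothing-N'|\le ap\,\mathbb EN\le2a,\qquad|\tilde\mu_0\Lambda_\varnothing-L'|\le a+|N_\varnothing-N'|.$$
Let $U$ be an independent uniform variable on $[0,h)$. By the Otter–Dwass formula and Lemma 2(i), the density of $(N'+U)/r$ converges pointwise to the density of $Z_\varnothing$ in (6). By Scheffé's lemma, there is a coupling with $|N'-rZ_\varnothing|\le h$ whp. Kolmogorov's maximal inequality, applied to the number of steps equal to $-1$, gives $L'-\tilde\mu_0N'=O_{\mathbb P}(\sqrt r)$. So, with $X_\varnothing=rZ_\varnothing$,
$$N_\varnothing/X_\varnothing=1+O_{\mathbb P}(p),\qquad\Lambda_\varnothing/X_\varnothing=1+O_{\mathbb P}(p).\tag{13}$$

*Step 3: the coupling.* We use the inverse-tail representation of Poisson measures [10]. For $u\in\mathbb U$, let $(\Gamma_{uj})_{j\ge1}$ be the arrival times of a standard Poisson process. These processes are independent of each other and of the root variables. Put $F^{-1}(y)=\min\{t\in\mathbb Z_+:F(t)\le y\}$, which vanishes exactly when $y\ge1$. Define recursively
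$$X_{uj}=R^{-1}\Big(\frac{\Gamma_{uj}}{pX_u}\Big),\qquad N_{uj}=F^{-1}\Big(\frac{\Gamma_{uj}}{p\Lambda_u}\Big),\tag{14}$$
with $N_{uj}=0$ if $\Lambda_u=0$. Using fresh randomness, sample $\Lambda_{uj}$ from the law of $\Lambda$ given $N=N_{uj}$, with $\Lambda_{uj}=0$ if $N_{uj}=0$.

By (6), $\nu((t/r,\infty))=bR(t)$. Hence $Z=X/r$ is the $(z^2,x)$-tree. The nonzero pairs $(N_{uj},\Lambda_{uj})$ are a Poisson$(p\Lambda_u)$ number $d_u$ of independent copies of $(N,\Lambda)$, ranked by $N$. So $\mathcal T=\{u:N_u>0\}$, with these marks, is the tree of Step 1 with siblings ranked by $N$.

Gluing the two couplings, we obtain a relabelling $\mathcal A'$ such that whp $\mathcal A'_u=N_u-d_u$ for all $u$. By (P1), it suffices to prove that for $0<\varepsilon<1$,
$$\sup_{|u|\le\ell}\big(|N_u-X_u|-\varepsilon X_u\big)^+=O_{\mathbb P}(1).\tag{15}$$

*Step 4: propagation of errors.* By Theorem 1, $\max_uN_u=O_{\mathbb P}(p^{-2})$. We may therefore fix $B$ and work on the event that $\max_uN_u\le Bp^{-2}$ and (P2) holds. Let $K\ge16$ be a fixed integer with $C_B\eta(K)\le1/2$, to be enlarged below.

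Call a non-root vertex *good* if $N_u\ge K$ and $|\Lambda_u-N_u|\le N_u^{3/4}$. The root is good by convention. Let $\mathcal G$ be the set of good vertices of level at most $\ell$ whose ancestors are all good. Let $\partial$ be the set of vertices of $\mathbb U\setminus\mathcal G$ of level at most $\ell$ whose parent lies in $\mathcal G$. Every vertex of level at most $\ell$ lies in $\mathcal G$, lies in $\partial$, or is a strict descendant of a vertex of $\partial$.

For $u\in\mathcal G$, set
$$e_u=\max\big\{|\log(N_u/X_u)|,\ |\log(\Lambda_u/X_u)|\big\}.$$
Let $v$ be a child of $u$, and put $y=\Gamma_v/(p\Lambda_u)$. By (14), $R(X_v)=y\Lambda_u/X_u$. If $N_v\ge K$, then $F(N_v)\le y<F(N_v-1)$, and Lemma 2(ii) gives $|\log y-\log R(N_v)|\le2C_B\eta(N_v)$. By (3),
$$|\log(N_v/X_v)|\le2e_u+4C_B\eta(N_v).\tag{16}$$
If moreover $v\in\mathcal G$, it follows that $e_v\le2e_u+C'\eta(N_v)$, where $C'=4C_B+2$.

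Iterate this inequality along the path from the root to $u\in\mathcal G$. By (P2), all non-root vertices of the path, except possibly the last two, have $N>b^{1/4}$. Hence
$$e_u\le2^{\min(\ell,H)}\big(e_\varnothing+C'\eta(b^{1/4})\big)+3C'\eta(K).$$
The first term tends to $0$ in probability. In case (i), this follows from (13) and $p=O(\eta(b^{1/4}))$. In case (ii), we also use $2^H=O_{\mathbb P}(\log b)$, from Theorem 2, and $\eta(b^{1/4})=o(1/\log b)$.

Choose $K$ so that $C'\eta(K)\le\varepsilon/20$. Then, outside an event of vanishing probability, $e_u\le\varepsilon/5$ on $\mathcal G$, and the right side of (16) is at most $\varepsilon/2$. Consequently,
$$|N_v-X_v|\le\varepsilon X_v\quad\text{and}\quad X_v\le2N_v\qquad\text{for all }v\in\mathcal G\cup\partial\text{ with }N_v\ge K.\tag{17}$$
If $v\in\partial$ and $N_v<K$, possibly with $N_v=0$, then $y\ge F(K)\ge R(K)/2$. So $R(X_v)\ge R(K)/4$, and (3) gives
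$$X_v\le16K.\tag{18}$$
This proves the bound in (15) on $\mathcal G\cup\partial$.

*Step 5: the mass of $\partial$.* We claim that
$$\sum_{v\in\partial}(\Lambda_v+X_v)=O_{\mathbb P}(b).\tag{19}$$
No vertex of $\partial$ is good. By (12) and Lemma 2(iii), $\sum_{v\in\partial}N_v=O_{\mathbb P}(b)$, and $\Lambda_v\le N_v/\mu_0$. In view of (17) and (18), it remains to bound $\sum_{v\ne\varnothing}X_v\mathbf 1_{\{X_v\le16K\}}$.

Given the levels of $Z$ up to $k$, the contribution of level $k+1$ to this sum has mean
$$bY_{k+1}\int_0^{16K}t\rho(t)\,dt\le C\sqrt K\,bY_{k+1}.$$
Multiply that contribution by $\mathbf 1_{\{Y_1+\dots+Y_{k+1}\le B'\}}$ and sum over $k$. The result has mean at most $C\sqrt KB'b$, and it equals the full sum on the event $\{\|Z\|_1\le B'\}$. Since $\|Z\|_1<\infty$, (19) follows.

*Step 6: the descendants of $\partial$.* Reveal the root variables and then, level by level, the variables $(\Gamma_{uj},\Lambda_{uj})_{j\ge1}$ for $u\in\mathcal G$. Call the resulting $\sigma$-field $\mathcal H$. It determines $\partial$ and $(X_v,\Lambda_v)_{v\in\partial}$. Given $\mathcal H$, the Poisson processes $(\Gamma_{vj})_{j\ge1}$ with $v\notin\mathcal G$, and the associated fresh randomness, are still independent with their original laws.

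In the discrete tree, the number of children of vertices of $\partial$ is conditionally Poisson, with mean $p\sum_{v\in\partial}\Lambda_v=O_{\mathbb P}(1)$. Before ranking, these children carry independent copies of $(N,\Lambda,d)$. Since $F(t)\le C/\sqrt t$, their total size is $O_{\mathbb P}(1)$. By (11), whp none of them has a child.

In the continuous tree, let $D$ be the sum of $X_u$ over all strict descendants $u$ of vertices of $\partial$. Formula (5), with $x$ replaced by $\sum_{v\in\partial}Z_v$, gives
$$\mathbb E(e^{-qD}\mid\mathcal H)=\exp\Big(-\sqrt{q/r}\,\sum_{v\in\partial}X_v\Big).$$
By (19) and $\sqrt r\asymp b$, we get $D=O_{\mathbb P}(1)$.

So $N_u+X_u=O_{\mathbb P}(1)$, uniformly over the strict descendants of $\partial$. This completes the proof of (15). $\square$

**Proof of Theorem 3 (iii).** We choose a law whose effective variance changes slightly between two nearby scales. We then detect the change with a statistic that is insensitive to relabelling and to bounded relative errors.

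Fix $\beta'\in(\beta,1)$. Let $m_1=100$, $m_{i+1}=2^{m_i}$ and $\delta_i=(\log m_i)^{-\beta'}$. Put $\mu_{m_i}=\delta_i/m_i^2$, and distribute the remaining mass on $\{0,2\}$ so that the mean is $1$. Then $\mathbb E(\xi^2(\log^+\xi)^\beta)<\infty$.

Let $i\to\infty$, and write $m=m_i$, $\delta=\delta_i$ and $J=(\log m)^2$. We use the subsequence $n=\lfloor mJ^{3/2}\rfloor$. Thus $b\asymp mJ^{3/2}$ and $J^{-1/2}=o(\delta)$.

With $s=y/b$, we have
$$\frac{\psi_n(y)}{y^2}=\frac1{\sigma^2}\sum_l\mu_l\,c_l(s),\qquad c_l(s)=\frac{2((1-s)^l-1+ls)}{s^2},$$
where $l(l-1)(1-ls)\le c_l(s)\le l(l-1)$ and $0\le c_l(s)\le2l/s$. The atoms larger than $m$ contribute $O(m^{-\beta'})$, both to this sum and to $\sigma^2$. The atoms smaller than $m$ are at most $\log_2m$. For the atom $m$, note that $ms\asymp yJ^{-3/2}$. Hence, for every fixed $C$,
$$\frac{\psi_n(y)}{y^2}=\begin{cases}1+O(J^{-1/2}),&0<y\le CJ,\\[2pt]1-\delta/\sigma^2+O(J^{-1/2}),&J^2/C\le y\le Cb^{1/2}.\end{cases}\tag{20}$$

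Let $k$ be the largest integer with $J^{2^k}\le b^{1/2}$. Then $2^{-k}=O(\log J/\log b)=o(\delta)$. Put $t=\lceil(b/J^{2^k})^2\rceil$, so that $b\le t\le b^{3/2}+1$.

Since $\mathbb E(M\mid N)\le CpN$, we have $F(2t)/2\le\mathbb P(T>t)\le F(t)$ for small $p$. By Lemma 2(ii), $z_0:=b\,\mathbb P(T>t)\asymp J^{2^k}$. Let $z_j=\kappa_n^{\circ j}(z_0)$. By (10), $z_j\asymp J^{2^{k-j}}$, uniformly for $0\le j\le k$. Now (9) and (20) give
$$z_{j-1}=z_j^2\big(1-\delta\sigma^{-2}\mathbf 1_{\{j<k\}}+O(J^{-1/2})\big),\qquad1\le j\le k.$$
Take logarithms and solve this recursion. The initial error is multiplied by $O(2^{-k})$, so
$$\log z_{k-1}=2\log J+\frac\delta{\sigma^2}+o(\delta),\qquad\log z_k=\log J+\frac\delta{2\sigma^2}+o(\delta).$$

Let $Q_j$ be the number of first-level alleles that have a descendant at level $j+1$ of size greater than $t$. This number is invariant under relabelling. Given $M_1$, it is binomial $(M_1,z_j/b)$. Since $M_1/b$ converges in law to a positive variable, Chebyshev's inequality gives $Q_j=(M_1/b)z_j(1+O_{\mathbb P}(J^{-1/2}))$ for $j\in\{k-1,k\}$. Therefore
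$$\log(Q_{k-1}/Q_k)=\log J+\frac\delta{2\sigma^2}+o_{\mathbb P}(\delta).\tag{21}$$

For $t'\in\{t/2,2t\}$, define $Q'_j(t')$ in the same way from $rZ$, with threshold $t'$. By Poisson thinning, given $Z_\varnothing$ it is Poisson with mean $Z_\varnothing z'_j$, where $z'_j=\kappa^{\circ j}(bR(t'))$. Here $z'_0\asymp J^{2^k}$ and $z'_{j-1}=z'_j+(z'_j)^2$. The same computation, now without the term in $\delta$, gives for both values of $t'$
$$Q'_j(t')=Z_\varnothing J^{2^{k-j}}\big(1+o_{\mathbb P}(\delta)\big),\qquad j\in\{k-1,k\}.$$

Suppose that some coupling satisfies $\Delta_\infty(1/4)=O_{\mathbb P}(1)$. Since $t\to\infty$, whp $Q'_j(2t)\le Q_j\le Q'_j(t/2)$ for $j\in\{k-1,k\}$. It follows that $\log(Q_{k-1}/Q_k)=\log J+o_{\mathbb P}(\delta)$, which contradicts (21). $\square$
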